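\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{exo}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\oH}{\overline{\mathbb H}}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Prob}{\mathcal M^1(\mathcal L)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tol}{\mathrm T_\rho}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Maximal Representations Are Anosov]{Maximal Symplectic Representations\\ Are Anosov:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

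\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed oriented hyperbolic surface.
Burger, Iozzi, Labourie and Wienhard proved that every representation
$\Gamma\to\Sp(2n,\RR)$ with maximal Toledo invariant is Anosov, and deduced that it is
a quasiisometric embedding with a rectifiable limit curve. We give a short proof of
these results which needs no bounded cohomology, no Poisson boundary and no information
on the Zariski closure of the image. Its ingredients are the linear algebra of the Maslov
index, the Markov--Kakutani fixed point theorem, and Gauss's argument for the area of a
hyperbolic triangle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a closed oriented hyperbolic surface with fundamental group $\Gamma$,
and let $V$ be a real symplectic vector space of dimension $2n$. A representation
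$\rho:\Gamma\to\Sp(V)$ has a characteristic number $\Tol$, its \emph{Toledo invariant},
of absolute value at most $n|\chi(\Sigma)|$; one calls $\rho$ \emph{maximal} when this
bound is attained. For $n=1$, Goldman \cite{Goldman} identified the maximal
representations with the holonomies of hyperbolic structures. For general $n$, the main
theorem of Burger, Iozzi, Labourie and Wienhard \cite[Theorem~6.1]{BILW} says that they
are Anosov in the sense of Labourie \cite{Labourie}: the associated flat bundle over
$T^1\Sigma$ splits into two Lagrangian subbundles, one contracted and one expanded by the
geodesic flow. The purpose of this note is to give an elementary proof of that theorem.

The original proof has two parts. The first produces a measurable equivariant map from
the circle to the space $\Ll$ of Lagrangians which sends almost every positive triple to
a triple of maximal Maslov index. It relies on the norm of the bounded K\"ahler class,
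the structure theory of tight homomorphisms, mean proximality of Zariski dense subgroups,
and the computation of bounded cohomology on amenable spaces \cite[\S\S~5 and 7]{BILW}.
The second part extracts from this map a left continuous and a right continuous version,
and studies the Borel metrics which they define on the flat bundle \cite[\S~8]{BILW}.

The boundary map was constructed for all groups of Hermitian type in \cite{BIW}, again by
means of bounded cohomology and a reduction to the Zariski dense case. Guichard, Labourie
and Wienhard \cite{GLW} derive the Anosov property in the wider setting of
$\Theta$-positivity, but they take a positive boundary map as their hypothesis, so that
the first part is still needed if one starts from $\Tol$. Analytic methods are available
in related situations: Bronstein, Davalo and Li \cite{BDL} treat maximal representations
into $\mathrm{SO}(2,m)$ with cyclic Higgs bundles, and Adachi, Matsuda and Nozawa
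\cite{AMN}, following Frankel and Thurston, treat actions on the circle with harmonic
measures.

Our starting point is that one can work with probability measures on $\Ll$ throughout.
For any $\rho$ it is easy to attach such a measure, equivariantly, to every point of the
hyperbolic plane and to almost every point of its boundary. Averaging the Maslov index of
these measures gives an invariant cocycle on the \emph{closed} disk, which must be a
multiple of the area. Infinitesimal triangles show that the multiple is given by $\Tol$;
ideal triangles then show that, if $\rho$ is maximal, the Maslov index is almost surely
maximal (\S~\ref{sec:average}). We do not have to prove beforehand that the boundary
measures are Dirac masses. Their support in $\Sone\times\Ll$ is monotone, and a single
compactness argument shows both that it is the graph of a continuous map and that the flow
contracts exponentially (\S~\ref{sec:proofs}). The precise statements are in
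\S~\ref{sec:statements}.

Several of the ideas are borrowed. The formula of Proposition~\ref{prop:formula} is a
version for measures of \cite[Theorem~7.6]{BILW}. Such formulas go back to the work of
Burger and Iozzi, see \cite{Iozzi}, and are dual to the smearing construction of Gromov
and Thurston, see \cite{BBI}. Boundary maps with values in measures are due to Furstenberg
\cite{Furstenberg}, and the differentiation of cocycles to van Est \cite{vanEst}.
Lemma~\ref{lem:gauss} adapts an argument of Gauss; compare \cite{DupontSah} and
\cite{Klain}. From \cite[\S~8]{BILW} we take the idea of passing to a support (there, the
essential graph), the use of monotone quadratic forms as metrics, and the deduction of the
two corollaries. Uniform contraction of nested sets of Lagrangians or flags also appears
in \cite{BurelleTreib} and \cite{GLW}. What seems to be new is the direct proof of the
formula on the closed disk, and the observation that its version for measures is all that
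the theorem requires.

\section{The Toledo Invariant and the Maslov Index}\label{sec:prelim}

Let $\HH$ be the upper half plane with its hyperbolic area form $\vol$, let
$\Sone=\RR\cup\{\infty\}$ be its boundary, and put $\oH=\HH\cup\Sone$ and
$G=\mathrm{PSL}(2,\RR)$. We write $\Sigma=\Gamma\backslash\HH$ with $\Gamma<G$.
A triple in $\Sone$ is \emph{positive} if it equals $(h0,h1,h\infty)$ for some $h\in G$;
this parametrization of the positive triples by $G$ is a diffeomorphism.

\subsection{The Siegel Space}
Denote by $\langle\cdot,\cdot\rangle$ the symplectic form of $V$. The symmetric space
$\Xx$ of $\Sp(V)$ is the set of \emph{positive} complex structures $J$ on $V$, those for
which $\langle\cdot,J\cdot\rangle$ is a scalar product. Choose coordinates
$V=\RR^n\times\RR^n$ with $\langle(v,w),(v',w')\rangle=v\cdot w'-w\cdot v'$. The
$(-i)$-eigenspace of $J$ is the graph of a symmetric matrix $X+iY$ with $Y>0$, and this
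identifies $\Xx$ with the Siegel upper half space. The K\"ahler form of the invariant
metric of minimal holomorphic sectional curvature $-1$ is
$\omega=\operatorname{tr}(Y^{-1}dX\wedge Y^{-1}dY)$.

Every $\Sp(V)$-invariant two-form on $\Xx$ is a real multiple of $\omega$. Indeed, the
stabilizer $\mathrm U(n)$ of a point acts on the tangent space
$\operatorname{Sym}^2\CC^n$ irreducibly, and one of its elements acts as multiplication
by $i$. By Schur's lemma an invariant bilinear form is $\omega(a\,\cdot,\cdot)$ with
$a\in\CC$, and antisymmetry forces $a\in\RR$.

As $\Xx$ is contractible, any representation $\rho:\Gamma\to\Sp(V)$ admits a smooth
equivariant map $f:\HH\to\Xx$, unique up to equivariant homotopy. The \emph{Toledo
invariant} is
\[
\Tol=\frac1{2\pi}\int_\Sigma f^*\omega\,,
\]
and $\rho$ is \emph{maximal} if $|\Tol|=n|\chi(\Sigma)|$.

\subsection{Triples of Lagrangians}
By a \emph{cocycle} on a set $S$ we mean an alternating function $c:S^3\to\RR$ such that
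\[
c(x_1,x_2,x_3)=c(x_1,x_2,y)+c(x_2,x_3,y)+c(x_3,x_1,y)
\]
for all $x_1,x_2,x_3,y\in S$. An example is the signed area $\Area$ of geodesic triangles,
a $G$-invariant cocycle on $\oH$ with $\Area(0,1,\infty)=\pi$.

Let $\Ll$ be the compact manifold of Lagrangians of $V$, and let $L_0,L_\infty\in\Ll$ be
transverse. A Lagrangian $L$ transverse to $L_\infty$ is the graph of a linear map
$T_L:L_0\to L_\infty$, and we set
\[
Q_L(v)=\langle v,T_Lv\rangle\,,\qquad v\in L_0\,.
\]
The map $L\mapsto Q_L$ is a diffeomorphism from the open set of Lagrangians transverse to
$L_\infty$ onto the space of quadratic forms on $L_0$; we call it the \emph{chart}
$(L_0,L_\infty)$. We write $Q<Q'$, respectively $Q\le Q'$, if $Q'-Q$ is positive definite,
respectively semidefinite.

The \emph{Maslov index} $\beta(L_1,L_2,L_3)$ of three arbitrary Lagrangians is the
signature of the quadratic form
$\langle v_1,v_2\rangle+\langle v_2,v_3\rangle+\langle v_3,v_1\rangle$ on
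$L_1\oplus L_2\oplus L_3$. It is an $\Sp(V)$-invariant Borel function. We use the
following classical facts of linear algebra \cite[\S~1.5]{LionVergne}:
\begin{enumerate}
\item[(M1)] $\beta$ is a cocycle on $\Ll$;
\item[(M2)] $|\beta|\le n$, and equality can hold only for pairwise transverse triples;
\item[(M3)] in the chart $(L_0,L_\infty)$, the index $\beta(L_0,L,L_\infty)$ is the
signature of $Q_L$.
\end{enumerate}
If $L$ and $L'$ lie in the chart $(L_0,L_\infty)$, the form which represents $L'$ in the
chart $(L,L_\infty)$ takes at $v+T_Lv$ the value
$\langle v+T_Lv,T_{L'}v-T_Lv\rangle=Q_{L'}(v)-Q_L(v)$. Hence, by (M3),
\begin{equation}\label{eq:order}
\beta(L,L',L_\infty)=n\quad\Longleftrightarrow\quad Q_L<Q_{L'}\,.
\end{equation}

\begin{exo}\label{exo:diagonal}
Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\RR)$ act on
$V$ by $(v,w)\mapsto(dv+cw,bv+aw)$. This defines a homomorphism
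$G\to\Sp(V)/\{\pm\Id\}$, and so actions of $G$ on $\Xx$ and $\Ll$. The maps
$f_0:\HH\to\Xx$ and $\varphi_0:\Sone\to\Ll$ given by
\[
f_0(z)=z\,\Id\,,\qquad\varphi_0(x)=\{(v,xv):v\in\RR^n\}\,,\qquad
\varphi_0(\infty)=\{0\}\times\RR^n
\]
are $G$-equivariant. We have $f_0^*\omega=n\,\vol$, and (M3) gives
$\beta\big(\varphi_0(0),\varphi_0(1),\varphi_0(\infty)\big)=n$.
\end{exo}

\section{The Anosov Property}\label{sec:statements}

Given $\rho:\Gamma\to\Sp(V)$, let $E^\rho=\Gamma\backslash(T^1\HH\times V)$ be the
associated flat symplectic bundle over $T^1\Sigma$. The geodesic flow $g_t$ lifts to the
flow $g_t^\rho[u,v]=[g_tu,v]$ on $E^\rho$. A \emph{positive complex structure} on $E^\rho$
is a continuous field $J$ of positive complex structures on the fibers; it defines the
norm $\|\xi\|=\langle\xi,J\xi\rangle^{1/2}$. The following are Theorem~6.1 and
Corollaries~6.2 and~6.3 of \cite{BILW}.

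\begin{thm}\label{thm:anosov}
Let $\rho:\Gamma\to\Sp(V)$ be maximal. Then $E^\rho$ is the direct sum of two continuous
$g_t^\rho$-invariant Lagrangian subbundles $E^\rho_+$ and $E^\rho_-$. Moreover there are a
positive complex structure $J$ on $E^\rho$ and a constant $A>0$ such that
\begin{enumerate}
\item $JE^\rho_\pm=E^\rho_\mp$, and
\item $\|g^\rho_{\pm t}\xi\|\le e^{-At}\|\xi\|$ for all $\xi\in E^\rho_\pm$ and all $t\ge0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:qi}
If $\rho$ is maximal, every orbit map $\Gamma\to\Xx$ is a quasiisometric embedding. In
particular $\rho$ is faithful and has discrete image.
\end{cor}

\begin{cor}\label{cor:curve}
If $\rho$ is maximal, there is a continuous injective equivariant map
$\varphi:\Sone\to\Ll$ whose image is rectifiable.
\end{cor}

\section{The Maslov Index on Average}\label{sec:average}

In this section $\rho:\Gamma\to\Sp(V)$ is any representation. Let $\Prob$ be the space of
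probability measures on $\Ll$. Setting
\[
\beta(m_1,m_2,m_3)=\int_{\Ll^3}\beta\;d(m_1\otimes m_2\otimes m_3)\,,
\]
we extend $\beta$ to an $\Sp(V)$-invariant cocycle on $\Prob$, still bounded by $n$.
We first recall a standard lemma together with its proof.

\begin{lemma}[Furstenberg \cite{Furstenberg}]\label{lem:furstenberg}
There is a measurable map $\nu:\Sone\to\Prob$ with $\nu(\gamma x)=\rho(\gamma)_*\nu(x)$
for all $\gamma\in\Gamma$ and almost all $x\in\Sone$.
\end{lemma}

\begin{proof}
The classes of measurable $\Gamma$-equivariant maps $G\to\Prob$ form a convex
weak-$*$ compact subset of the dual of $L^1(G,C(\Ll))$. It is nonempty, since such a map
can be prescribed freely on a fundamental domain. The stabilizer $P<G$ of $\infty$ acts on
this set by right translations, which are continuous and affine. Apply the
Markov--Kakutani theorem to the abelian group $[P,P]$, and then to the action of the
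abelian group $P/[P,P]$ on the fixed set. We obtain a $P$-invariant class, which descends
to $G/P=\Sone$.
\end{proof}

The next lemma takes the place of bounded cohomology. It assumes no regularity of the
cocycle.

\begin{lemma}\label{lem:gauss}
Every bounded $G$-invariant cocycle $c$ on $\oH$ is a multiple of $\Area$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $\Area$, we may assume that $c(0,1,\infty)=0$, so that $c$
vanishes on $(\Sone)^3$. We show that $c=0$.

Let $z\in\HH$ and $x\in\Sone$, and let $r_\theta$ be the rotation of angle $\theta$ about
$z$. The cocycle identity for $x,r_\theta x,r_{\theta+\theta'}x,z$ shows that
$\theta\mapsto c(x,r_\theta x,z)$ is additive. Being bounded, it is zero. Thus $c$ vanishes
whenever two of its arguments lie in $\Sone$.

For $z,z'\in\HH$, the cocycle identity now shows that $c(z,z',x)$ does not depend on
$x\in\Sone$. If $s\in G$ is a half-turn exchanging $z$ and $z'$, then
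$c(z,z',x)=c(z',z,sx)=-c(z,z',x)$. Thus $c$ vanishes whenever one of its arguments lies in
$\Sone$. The cocycle identity with $y\in\Sone$ then gives $c=0$.
\end{proof}

Let $\mu$ be the $G$-invariant probability measure on $\Gamma\backslash G$.

\begin{prop}\label{prop:formula}
For $\nu$ as in Lemma~\ref{lem:furstenberg},
\[
\int_{\Gamma\backslash G}\beta\big(\nu(h0),\nu(h1),\nu(h\infty)\big)\,d\mu(h)
=\frac{\Tol}{|\chi(\Sigma)|}\,.
\]
\end{prop}

\begin{proof}
Call the left hand side $\lambda$. The stabilizer of $J\in\Xx$ is compact and transitive
on $\Ll$; let $m_J\in\Prob$ be its invariant measure. Choose a smooth equivariant map
$f:\HH\to\Xx$, and define $F:\oH\to\Prob$ by $F(z)=m_{f(z)}$ on $\HH$ and $F=\nu$ on
$\Sone$. Put
\[
c(x_1,x_2,x_3)=\int_{\Gamma\backslash G}\beta\big(F(hx_1),F(hx_2),F(hx_3)\big)\,d\mu(h)\,.
\]
This is well defined for \emph{every} triple in $\oH$, because for each $x\in\Sone$ the
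preimage of a null set under $h\mapsto hx$ is null. Hence $c$ is a bounded $G$-invariant
cocycle on $\oH$ with $c(0,1,\infty)=\lambda$, and Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:area}
c=\frac\lambda\pi\Area\,.
\end{equation}

We now differentiate this identity inside $\HH$. For any manifold $M$, a smooth
alternating function $b$ on $M^3$ defines a two-form $Db$ on $M$ by
\[
(Db)_p\big(\dot p_1(0),\dot p_2(0)\big)
=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}b\big(p,p_1(s),p_2(t)\big)\,,
\]
where $p_1,p_2$ are curves starting at $p$. The operator $D$ is linear and commutes with
pullbacks, and on $\HH$ we have $D\Area=\frac12\vol$. Take $M=\Xx$ and
\[
b(J_1,J_2,J_3)=\beta(m_{J_1},m_{J_2},m_{J_3})\,.
\]
Since $m_{sJ}=s_*m_J$ for $s\in\Sp(V)$, the density of $m_J$ with respect to a fixed
$m_{J_0}$ is a smooth function on $\Xx\times\Ll$. As $\beta$ is bounded, $b$ is smooth. It
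is also invariant, so $Db=\kappa\,\omega$ for a constant $\kappa$ which depends only on
$V$. On $\HH^3$, the function $c$ is the average of the pullbacks of $b$ by the maps
$f\circ h$. We may differentiate under the integral sign because $\Gamma\backslash G$ is
compact, and \eqref{eq:area} yields
\begin{equation}\label{eq:kappa}
\frac\lambda{2\pi}\,\vol
=\kappa\int_{\Gamma\backslash G}h^*f^*\omega\;d\mu(h)
=\kappa\,\frac{\int_\Sigma f^*\omega}{\int_\Sigma\vol}\,\vol\,.
\end{equation}
The last equality holds because, for each $z\in\HH$, the map $h\mapsto hz$ sends $\mu$ to
the normalized area measure of $\Sigma$.

So far $\rho$ has entered only through the actions of $\Gamma$ on $\Xx$ and $\Ll$. Thus
\eqref{eq:kappa} also applies to Example~\ref{exo:diagonal}, with $f=f_0$ and
$\nu(x)=\delta_{\varphi_0(x)}$. There it reads $n/2\pi=\kappa n$, so that $\kappa=1/2\pi$.
Since $\int_\Sigma\vol=2\pi|\chi(\Sigma)|$, equation \eqref{eq:kappa} for $\rho$ is the
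asserted formula.
\end{proof}

In view of (M2), this also proves the inequality $|\Tol|\le n|\chi(\Sigma)|$.

\section{The Anosov Property: Proofs}\label{sec:proofs}

Let now $\rho$ be maximal. Reversing the orientation of $\Sigma$ changes the sign of
$\Tol$ and affects none of the statements in \S~\ref{sec:statements}, so we assume that
$\Tol=n|\chi(\Sigma)|$.

\subsection{The Support of the Boundary Measures}
Let $dx$ be a probability measure on $\Sone$ in the Lebesgue class, and consider the
probability measure
\[
\sigma=\int_{\Sone}\delta_x\otimes\nu(x)\,dx
\]
on $\Sone\times\Ll$. It projects to $dx$, and the diagonal action of $\Gamma$ preserves its
null sets. Its support $\Lambda$ is therefore a compact $\Gamma$-invariant set which
projects onto $\Sone$. By Proposition~\ref{prop:formula} the function $\beta\le n$ has
average $n$. Hence, for $\sigma^{\otimes3}$-almost every triple of points $(x_i,L_i)$,
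\begin{equation}\label{eq:monotone}
(x_1,x_2,x_3)\text{ positive}\quad\Longrightarrow\quad\beta(L_1,L_2,L_3)=n\,.
\end{equation}

\begin{lemma}\label{lem:support}
The implication \eqref{eq:monotone} holds for every triple of points of $\Lambda$.
\end{lemma}

\begin{proof}
Let $(x_i,L_i)\in\Lambda$, with $(x_1,x_2,x_3)$ positive. By Fubini's theorem there is a
point $(x_\infty,L_\infty)$, with $(x_3,x_\infty,x_1)$ positive, such that
\eqref{eq:monotone} holds for $\sigma^{\otimes2}$-almost every pair of points followed by
$(x_\infty,L_\infty)$. Order $I=\Sone\smallsetminus\{x_\infty\}$ by declaring that $x<x'$
when $(x,x',x_\infty)$ is positive; thus $x_1<x_2<x_3$. Fix a chart $(L_0,L_\infty)$, and
let $U$ be the open set of all $(x,L)$ with $x\in I$ and $L$ transverse to $L_\infty$.
By (M2) the set $U$ has full measure, and by \eqref{eq:order}
\begin{equation}\label{eq:increasing}
x<x'\quad\Longrightarrow\quad Q_L<Q_{L'}
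\end{equation}
for almost every pair $(x,L),(x',L')$ in $U$.

The set $\Lambda'=\Lambda\cap U$ has full measure, so it is dense in $\Lambda$ and has dense
projection to $I$. Take any $(x,L),(x',L')\in\Lambda'$ with $x<x'$. Then $Q_L\le Q_{L'}$,
since otherwise \eqref{eq:increasing} would fail on a neighborhood of this pair, which has
positive measure. Moreover, we can find $(y,N),(y',N')\in\Lambda'$ with $x<y<y'<x'$ for
which \eqref{eq:increasing} holds, and then
\[
Q_L\le Q_N<Q_{N'}\le Q_{L'}\,.
\]
So \eqref{eq:increasing} holds for all pairs in $\Lambda'$.

It follows that, over a compact subinterval of $I$, the forms occurring in $\Lambda'$ lie
between two fixed forms, hence in a compact subset of the chart. By density, every point
of $\Lambda$ lying over $I$ belongs to $\Lambda'$. In particular
$Q_{L_1}<Q_{L_2}<Q_{L_3}$, and (M1) and \eqref{eq:order} give
\[
\beta(L_1,L_2,L_3)
=\beta(L_1,L_2,L_\infty)+\beta(L_2,L_3,L_\infty)-\beta(L_1,L_3,L_\infty)=n\,.\qedhere
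\]
\end{proof}

\subsection{Contraction and the Results of \S~\ref{sec:statements}}
Given $u\in T^1\HH$, let $h\in G$ be the element which takes the downward unit vector at
$i$ to $u$, and put
\[
u_+=h0\,,\qquad u_-=h\infty\,,\qquad u_t=h(e^{-t})\quad(t\in\RR)\,.
\]
Then $u_+$ and $u_-$ are the forward and backward endpoints of the geodesic defined by $u$,
we have $(g_su)_t=u_{s+t}$, and the points $u_+,u_1,u_0,u_-$ are in positive cyclic order.

\begin{proof}[Proof of Theorem~\ref{thm:anosov}]
Let $K$ be the set of all $(u,L_+,L',L,L_-)\in T^1\HH\times\Ll^4$ such that
\[
(u_+,L_+),\ (u_1,L'),\ (u_0,L),\ (u_-,L_-)\in\Lambda\,.
\]
It is closed and $\Gamma$-invariant, so $\Gamma\backslash K$ is compact. At each point of
$K$, Lemma~\ref{lem:support} and (M2) show that the four Lagrangians are pairwise
transverse, and \eqref{eq:order} shows that $0<Q_{L'}<Q_L$ in the chart $(L_+,L_-)$. The
maximum of $Q_{L'}/Q_L$ on $L_+\smallsetminus\{0\}$ is thus a continuous $\Gamma$-invariant
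function $K\to(0,1)$. By compactness there is $A>0$ such that
\begin{equation}\label{eq:contraction}
0<Q_{L'}\le e^{-2A}Q_L\qquad\text{everywhere on }K\,.
\end{equation}

\emph{The splitting.} Fix $u$, and choose points $(u_-,L_-)$ and $(u_k,L_k)$,
$k=0,1,2,\dots$, of $\Lambda$. Let $L_+$ be any Lagrangian with $(u_+,L_+)\in\Lambda$.
Applying \eqref{eq:contraction} at $u,g_1u,g_2u,\dots$, we get
$0<Q_{L_k}\le e^{-2Ak}Q_{L_0}$ in the chart $(L_+,L_-)$. Hence $L_+=\lim L_k$, and so $L_+$
is unique. Since $u_+$ is arbitrary, $\Lambda$ is the graph of a map
$\varphi:\Sone\to\Ll$. This map is equivariant because $\Lambda$ is invariant, and
continuous because $\Lambda$ is compact. The decompositions
\[
V=\varphi(u_+)\oplus\varphi(u_-)
\]
therefore define a continuous $g_t^\rho$-invariant Lagrangian splitting
$E^\rho=E^\rho_+\oplus E^\rho_-$.

\emph{The norm on $E^\rho_+$.} Let $q_u$ be the positive definite form on $\varphi(u_+)$
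which represents $\varphi(u_0)$ in the chart $\big(\varphi(u_+),\varphi(u_-)\big)$. It
depends continuously and equivariantly on $u$, and \eqref{eq:contraction} says that
$q_{g_1u}\le e^{-2A}q_u$. We pass to an adapted norm in the usual way, setting
\[
\|v\|_u^2=\int_0^1e^{2As}q_{g_su}(v)\,ds\,,\qquad v\in\varphi(u_+)\,.
\]
The function $t\mapsto e^{2At}\|v\|_{g_tu}^2=\int_t^{t+1}e^{2As}q_{g_su}(v)\,ds$ has
derivative
\[
e^{2At}\big(e^{2A}q_{g_{t+1}u}(v)-q_{g_tu}(v)\big)\le0\,.
\]
Thus $\|v\|_{g_tu}\le e^{-At}\|v\|_u$ for all $t\ge0$, which is (2) for $E^\rho_+$.

\emph{The complex structure.} Let $(\cdot,\cdot)_u$ be the scalar product of
$\|\cdot\|_u$. The symplectic form puts $\varphi(u_+)$ and $\varphi(u_-)$ in duality, so
there is a unique isomorphism $J_u:\varphi(u_+)\to\varphi(u_-)$ with
$\langle v,J_uv'\rangle=(v,v')_u$. Extend it to $V$ by requiring that $J_u^2=-\Id$. For
$v_1,v_2,v_1',v_2'\in\varphi(u_+)$ we have
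\[
\big\langle v_1+J_uv_2,\,J_u(v_1'+J_uv_2')\big\rangle=(v_1,v_1')_u+(v_2,v_2')_u\,.
\]
So the $J_u$ define a positive complex structure on $E^\rho$ satisfying (1). Its norm is
the given one on $\varphi(u_+)$, and on $\varphi(u_-)$ it is the dual norm
\[
\|w\|_u=\max\big\{\langle v,w\rangle/\|v\|_u:\ 0\ne v\in\varphi(u_+)\big\}\,.
\]
For $t\ge0$ we have $\|v\|_{g_{-t}u}\ge e^{At}\|v\|_u$ on $\varphi(u_+)$, and therefore
$\|w\|_{g_{-t}u}\le e^{-At}\|w\|_u$ on $\varphi(u_-)$. This is (2) for $E^\rho_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qi}]
Orbit maps are Lipschitz for the word metric, so only the lower bound is at issue. Up to a
constant factor, which we may ignore, the distance $d(J,J')$ in $\Xx$ is the Euclidean norm
of the vector of logarithms of the eigenvalues of $\langle\cdot,J'\cdot\rangle$ relative to
$\langle\cdot,J\cdot\rangle$. Theorem~\ref{thm:anosov}(2) thus gives
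$d(J_u,J_{g_tu})\ge2At$ for $t\ge0$. Given $\gamma\in\Gamma$, put $t=d_\HH(i,\gamma i)$ and
choose unit vectors $u,u'$ at $i$ with $g_tu=\gamma u'$. Then
\[
d\big(J_u,\rho(\gamma)J_{u'}\big)\ge2A\,d_\HH(i,\gamma i)\,.
\]
Here $J_u$ and $J_{u'}$ stay in a compact set independent of $\gamma$, and
$\gamma\mapsto\gamma i$ is a quasiisometry by the Milnor--\v Svarc lemma. This proves the
lower bound. It follows that $\rho$ has discrete image and finite kernel, and the kernel is
trivial because $\Gamma$ is torsion free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
The map $\varphi$ constructed above is continuous and equivariant. By
Lemma~\ref{lem:support} and (M2) it sends distinct points to transverse Lagrangians, so it
is injective. Consider a closed arc of $\Sone$, running positively from $a$ to $b$, and a
point $x_\infty$ outside it. In a chart $\big(L_0,\varphi(x_\infty)\big)$, the map
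$x\mapsto Q_{\varphi(x)}$ is increasing along this arc by Lemma~\ref{lem:support} and
\eqref{eq:order}. Fix a basis of $L_0$. The operator norm of a positive symmetric matrix is
at most its trace, so every polygon inscribed in the image of the arc has length at most
$\operatorname{tr}\big(Q_{\varphi(b)}-Q_{\varphi(a)}\big)$. Two such arcs cover $\Sone$,
and hence $\varphi(\Sone)$ is rectifiable.
\end{proof}

\end{document}
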